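\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Df}[Tm]{Definition}
\newtheorem{Cr}[Tm]{Corollary}
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{re}[Tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Maximal rank of tensors over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the largest rank of an $m\times n\times p$ tensor over a fixed finite field, where $m\le n\le p$ and $m\to\infty$. We prove that it is at most $(1+o(1))\,np\,(1-e^{-m/(n+p)})$. Hence it is asymptotic to the counting bound $mnp/(m+n+p)$ whenever $m=o(p)$, and it is eventually less than $1.181$ times that bound for all formats. For $n\times n\times n$ tensors, Howell's constant $3/4$ is lowered to $1-e^{-1/2}<0.394$ over every finite field, the binary field included.
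\end{abstract}

\maketitle

\section{Introduction}

The rank of a three-way tensor is the number of multiplications needed by a bilinear algorithm for the corresponding bilinear map \cite{bcs97}. Since the 1970s, the problem of finding the largest rank in a given format has been studied for pencils of matrices \cite{jaja79}, for algebraically closed fields \cite{al80, as79, bt15}, and for general rings of scalars \cite{bd78, howell78}.

\smallskip

In this paper, the scalars come from a fixed finite field $\F$ with $q$ elements. We write an $m\times n\times p$ tensor as a list of slices,
$$T=(T_1,\ldots,T_m)\in V^m,\qquad V:=\F^{n\times p},$$
and we always assume that $m\le n\le p$. The {\em rank} $\rk T$ is the least number of matrices $bc^T$, $b\in\F^n$, $c\in\F^p$, whose linear span contains all slices. The object of our study is the {\em maximal rank}
$$R_q(m,n,p):=\max_{T\in V^m}\rk T .$$
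At most $q^{r(m+n+p)}$ tensors have rank at most $r$. This gives the {\em counting bound}
\begin{equation}\label{counting.eq}
R_q(m,n,p)\ge \frac{mnp}{m+n+p},
\end{equation}
see \cite{bd78, howell78}. The problem is whether \eqref{counting.eq} is asymptotically correct.

\smallskip

Over the complex numbers, a generic $n\times n\times n$ tensor has rank $(1/3+o(1))n^2$ \cite{lickteig85, strassen83}, and the bounds of Atkinson, Lloyd and Stephens \cite{al80, as79} give $(1/2+o(1))n^2$ for all tensors. These results rest on tangent spaces and on eigenvalues of pencils, and they do not apply to a small finite field. The best bound known to us for an arbitrary finite field is
$$R_q(n,n,n)\le (3/4+o(1))\,n^2,$$
which Howell \cite{howell78} obtained by Gaussian elimination.

\medskip

We show that
\begin{equation}\label{main.eq}
R_q(m,n,p)\le (1+o(1))\,np\,\big(1-e^{-m/(n+p)}\big)\quad {\rm as}\ m\to\infty,
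\end{equation}
uniformly in $p\ge n\ge m$. This settles the problem, in the affirmative, for all formats with $m\to\infty$ and $m=o(p)$. When the three sides are comparable we do not settle it, but we reduce the gap to a factor less than $1.181$. In particular,
$$\frac13\,n^2\le R_q(n,n,n)\le 0.394\,n^2\quad\text{for large } n.$$

\smallskip

The proof cuts a tensor into {\em slabs} with a bounded number of slices. Adding one and the same random slab to all of them makes each of them uniformly distributed, and the rank of the added slab is paid only once. So it suffices to decompose random slabs, which we do at the counting rate by a second moment argument. Our main observation for \eqref{main.eq} is that a slab has many nearly optimal decompositions. A random choice among them retains so much entropy that later slabs can be decomposed, again at the counting rate, modulo the matrices already used.

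\smallskip

Several standard ideas enter the argument. Random shifts are used in the self-correction of programs \cite{blr93}. The row-by-row coupling in Theorem \ref{coupling.thm} follows Marton \cite{marton86}. Passing to a random quotient, there and in Lemma \ref{quotient.lem}, is the device behind the leftover hash lemma \cite{ill89}. The search for two nearly equal consecutive dimensions in Lemma \ref{full.lem} resembles the stationarity argument for secant varieties in \cite{bc23}.

\medskip

The paper has three further sections. In Section \ref{defect.section}, we introduce the defect of a random vector and reduce maximal rank to the entropy of random slabs (Theorem \ref{coupling.thm} and Corollary \ref{reduction.cor}). In Section \ref{short.section}, we estimate the defect of a sum of random rank-one tensors (Theorem \ref{defect.thm}), and we find the maximal rank of tensors with a short side (Corollary \ref{short.cor}). In Section \ref{general.section}, we establish \eqref{main.eq} for all formats (Theorem \ref{main.thm}).

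\section{Reduction to random slabs}\label{defect.section}

In this section, we show that a random slab with small rank and almost full entropy yields an upper bound for the rank of every tensor.

\smallskip

All logarithms, and the Shannon entropy $H$, are taken to base $q$. All vector spaces are finite-dimensional over $\F$. We begin with a measure of the distance from uniformity.

\begin{Df}
Let $X$ be a random vector in a vector space $W$, let $\cG$ be an event, and let $(X',\cG')$ be an independent copy of $(X,\cG)$. The {\rm defect} of $X$ on $\cG$ is
$$D(X;\cG):=\log\big(|W|\Pr(X=X',\ \cG,\ \cG')\big).$$
For a subspace $U\subset W$, the defect of $X\bmod U$ is computed in $W/U$.
\end{Df}

By Parseval's identity, $q^{D(X;\cG)}=\sum_\chi|\E\, 1_{\cG}\chi(X)|^2$, where $\chi$ runs over the characters of $W$. Thus the defect does not increase when a vector independent of $(X,\cG)$ is added to $X$. Clearly it does not increase when $\cG$ is made smaller. The Cauchy--Schwarz inequality gives
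\begin{equation}\label{shift.eq}
\Pr(X-X'=w,\ \cG,\ \cG')\le |W|^{-1}q^{D(X;\cG)},\quad w\in W.
\end{equation}
Since $H(X)\ge \Pr(\cG)H(X|\cG)$, and Shannon entropy dominates collision entropy, we also have
\begin{equation}\label{entropy.eq}
\dim W-H(X)\le D(X;\cG)-2\log\Pr(\cG)+\Pr(\cG^c)\dim W.
\end{equation}

The next theorem says that almost full entropy implies closeness to the uniform distribution in the rank metric.

\begin{Tm}\label{coupling.thm}
Let $0<\epsilon<1$, and let $n$ be large in terms of $\epsilon$. If a random slab $Z\in V^s$ satisfies
\begin{equation}\label{coupling.thm.eq1}
snp-H(Z)\le \epsilon^2sn^2/12,
\end{equation}
then $Z$ can be coupled with a uniform slab $Y\in V^s$ so that
$$\E\rk(Y-Z)\le \epsilon sn.$$
\end{Tm}

\begin{proof}
Set $k=\lfloor \epsilon n/4\rfloor\ge \epsilon n/5$. List the rows of all slices of $Z$ as $z_1,\ldots,z_{sn}\in\F^p$. Let $f_i$ be the conditional density of $z_i$, given the earlier rows, with respect to the uniform probability measure. Then
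$$\sum_{i}\E\log f_i(z_i)=snp-H(Z).$$
The negative part of $\log f_i(z_i)$ has mean at most one, because $t\log(1/t)\le 1$ on $(0,1]$. Hence the conditional probabilities $\beta_i$ of the events $f_i(z_i)>q^k$ satisfy
\begin{equation}\label{coupling.thm.pf.eq1}
\sum_i\E\beta_i\le \big(snp-H(Z)+sn\big)/k.
\end{equation}

Take a uniformly random subspace $C\subset\F^p$ of dimension $2k$, independent of $Z$, and let $P_C$ be the operator of averaging over its cosets. A nontrivial character is trivial on $C$ with probability at most $q^{-2k}$. The function $g_i=f_i1_{\{f_i\le q^k\}}$ has mean $1-\beta_i$, and so
$$\E_C\|P_Cg_i-(1-\beta_i)\|_2^2\le q^{-2k}\|g_i\|_2^2\le q^{-k}.$$
It follows that $\E_C\frac12\|P_Cf_i-1\|_1\le \beta_i+q^{-k/2}$.

Given $C$, we generate the rows of $Z$ and $Y$ in order. At step $i$, we draw $z_i$ with density $f_i$ and a uniform row $y_i$, coupled so that $y_i-z_i\notin C$ with probability $\frac12\|P_Cf_i-1\|_1$. Then $Z$ has the prescribed law and $Y$ is uniform. The rank of a slice of $Y-Z$ is at most $2k$ plus the number of its rows outside $C$. Summing over the slices and using \eqref{coupling.thm.eq1} and \eqref{coupling.thm.pf.eq1}, we get
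$$\E\rk(Y-Z)\le \frac{\epsilon sn}{2}+\frac{5\epsilon sn}{12}+\frac{5s}{\epsilon}+snq^{-k/2}\le\epsilon sn$$
for large $n$.
\end{proof}

A common random shift turns this average estimate into one for all tensors.

\begin{Cr}\label{reduction.cor}
Let $\epsilon$, $n$ and $Z$ be as in Theorem \ref{coupling.thm}. If $\rk Z\le\rho$ always, then
$$R_q(m,n,p)\le \lceil m/s\rceil(\rho+\epsilon sn)+sn.$$
\end{Cr}

\begin{proof}
Cut a tensor $T$ into $\lceil m/s\rceil$ slabs $T^{(h)}\in V^s$, appending zero slices if necessary. For a uniform slab $Y$, every $T^{(h)}+Y$ is uniform, and so its mean rank is at most $\rho+\epsilon sn$. The slices of $Y$ and of the slabs $T^{(h)}+Y$ span those of $T$. Therefore
$$\rk T\le \rk Y+\sum_h\rk(T^{(h)}+Y).$$
It remains to take expectations and to use $\rk Y\le sn$.
\end{proof}

\section{Tensors with a short side}\label{short.section}

In this section, we construct random slabs that reach almost full entropy at the counting rate.

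\smallskip

Call a sequence $a_1,\ldots,a_\rho\in\F^s$ {\em balanced} if every vector of $\F^s$ occurs in it equally often. A {\em balanced sum of length $\rho$} in $V^s$ is a random slab
\begin{equation}\label{balanced.def}
S=S(x):=\sum_{j=1}^\rho a_j\otimes x_j,\qquad x_j=b_jc_j^T,
\end{equation}
where $(a_j)$ is a fixed balanced sequence and all $b_j\in\F^n$, $c_j\in\F^p$ are independent and uniform.

We identify $X\in W^s$ with the linear map $\phi\mapsto\sum_i\phi_iX_i$ from $\F^s$ to $W$, and we denote by $X_E\in\Hom(E,W)$ its restriction to a subspace $E\subset\F^s$. In any basis of $E$, the restriction $S_E$ is a balanced sum of length $\rho$ in $V^{\dim E}$.

\begin{Tm}\label{defect.thm}
Let $p\ge n\ge 2q^s$, and let $S$ be a balanced sum of length $\rho$ in $V^s$. Then there is an event $\cG$, determined by the vectors $b_j$, such that $\Pr(\cG^c)\le q^{s^2-n^2}$ and
\begin{equation}\label{defect.thm.eq1}
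D(S_E;\cG)\le \big(np\dim E-\rho(n+p)\big)_++20s^{7/8}np
\end{equation}
for all subspaces $E\subset\F^s$.
\end{Tm}

Together with Corollary \ref{reduction.cor}, this determines the maximal rank when one side is short.

\begin{Cr}\label{short.cor}
As $m\to\infty$, uniformly in $p\ge n\ge m$,
$$R_q(m,n,p)\le (1+o(1))\frac{mnp}{n+p}.$$
If in addition $m=o(p)$, then
$$R_q(m,n,p)=(1+o(1))\frac{mnp}{m+n+p}.$$
\end{Cr}

The proof of Theorem \ref{defect.thm} uses two lemmas on spaces of linear maps. For subspaces $K\subset\Hom(\F^s,\F^n)$ and $B\subset\F^n$, set
$$K(a):=\{\xi(a):\ \xi\in K\}\quad{\rm and}\quad K_B:=K\cap\Hom(\F^s,B).$$
We say that $B$ is {\em full} for $K$ if
$$\E_a\dim K_B(a)\ge\dim B-3s^{-1/4}n,$$
where $a$ is uniform in $\F^s$.

\begin{Lm}\label{full.lem}
Let $K\subset\Hom(\F^s,\F^n)$ be a subspace. Then every subspace $B_0\subset\F^n$ contains a subspace $B$ which is full for $K$ and satisfies
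$$\dim K_B\ge\dim K_{B_0}-s^{3/4}n.$$
\end{Lm}

\begin{proof}
Choose $B\subset B_0$ to maximize $\dim K_B-s^{3/4}\dim B$. Then the stated inequality holds, and
\begin{equation}\label{full.lem.pf.eq1}
s^{3/4}(\dim B-\dim B')\le \dim K_B-\dim K_{B'},\quad B'\subset B.
\end{equation}
Let $M_t$ consist of the maps in $K_B$ that vanish at $t$ independent uniform points of $\F^s$. Put $\delta_t=\E\dim M_t(a)$, where $a$ is a further independent uniform point. Since $n\ge\delta_0\ge\delta_1\ge\cdots\ge0$, there is $t\le\sqrt s$ with $\delta_t-\delta_{t+1}\le n/\sqrt s$. Set $M=M_t$ and $B'=M(a)$.

Let $a'$ be one more independent uniform point. A map vanishing at $a'-a$ has the same value at $a$ and $a'$, and $a'-a$ is uniform and independent of $(M,a)$. Hence $\E\dim(M(a')\cap B')\ge\delta_{t+1}$, which gives
$$\E\dim\big((M(a')+B')/B'\big)\le n/\sqrt s.$$
This bound at most doubles if $a'$ is conditioned to be nonzero. Summing it over the vectors of a uniformly random basis of $\F^s$, we see that the mean codimension of $M\cap\Hom(\F^s,B')$ in $M$ is at most $2\sqrt s\,n$. The codimension of $M$ in $K_B$ is at most $tn$. Taking expectations in \eqref{full.lem.pf.eq1}, we obtain
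$$s^{3/4}(\dim B-\delta_0)\le s^{3/4}(\dim B-\delta_t)\le 3\sqrt s\,n.$$
Thus $B$ is full for $K$.
\end{proof}

\begin{Lm}\label{moment.lem}
Let $n\ge 2q^s$, let $a_1,\ldots,a_r\in\F^s$ be balanced with $r\le 2sn$, and let $b_1,\ldots,b_r\in\F^n$ be independent and uniform. Define
$$K=\{\xi\in\Hom(\F^s,\F^n):\ \xi(a_j)\cdot b_j=0,\ 1\le j\le r\}$$
and
$$\Sigma=\sum_{B\ {\rm full\ for}\ K}q^{\dim B\,(r-s\dim B+\dim K_B)}.$$
Then $\E\Sigma\le q^{8s^{3/4}n^2}$.
\end{Lm}

\begin{proof}
Fix a subspace $B$ of dimension $\beta$, and let $K^j$ be the space of maps in $\Hom(\F^s,B)$ that satisfy the first $j$ equations. Call step $j$ idle if $K^j=K^{j-1}$. Given the earlier steps, this happens with probability $q^{-\dim K^{j-1}(a_j)}$. Therefore
$$\E\prod_{j\ {\rm idle}}q^{\dim K^{j-1}(a_j)}\le 2^r.$$
Every other step lowers the dimension by one, so there are $r-s\beta+\dim K_B$ idle steps. If $B$ is full for $K$, then
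$$\sum_{j\ {\rm idle}}\big(\beta-\dim K^{j-1}(a_j)\big)\le\sum_{j=1}^r\big(\beta-\dim K_B(a_j)\big)\le 3s^{-1/4}rn,$$
because the sequence is balanced. As $\F^n$ has at most $q^{n^2}$ subspaces,
\[\E\Sigma\le 2^rq^{n^2+3s^{-1/4}rn}\le q^{8s^{3/4}n^2}.\qedhere\]
\end{proof}

We can now prove Theorem \ref{defect.thm} and Corollary \ref{short.cor}.

\begin{proof}[Proof of Theorem \ref{defect.thm}]
First take $E=\F^s$ and $\rho\le sn$. Let $K$ and $\Sigma$ be as in Lemma \ref{moment.lem} for the terms of $S$, and let $\cG$ be the event $\Sigma\le q^{9s^{3/4}n^2}$. Then $\Pr(\cG^c)\le q^{-n^2}$. On $\cG$, a full subspace $B$ of dimension $\beta\ge s^{-1/8}n$ satisfies
$$\dim K_B\le s\beta-\rho+9s^{7/8}n,$$
while $\dim K_B\le s^{7/8}n$ is trivial for smaller $\beta$. By Lemma \ref{full.lem}, on $\cG$ we have
\begin{equation}\label{defect.thm.pf.eq1}
\dim K_B\le (s\dim B-\rho)_++10s^{7/8}n\quad\text{for all } B\subset\F^n.
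\end{equation}

Let $S'$ be an independent copy of $S$. Then $S-S'$ is a balanced sum of length $2\rho$. Let $\tilde K\subset K$ and $\tilde\Sigma$ be the objects of Lemma \ref{moment.lem} for this sum. Given all vectors $b_j$ and $b_j'$, the slab $S-S'$ is uniform on $\tilde K^\perp\otimes\F^p$. Hence
\begin{equation}\label{defect.thm.pf.eq2}
q^{D(S;\cG)}\le\E\, 1_{\cG}\,q^{p\dim\tilde K}.
\end{equation}
By Lemma \ref{full.lem}, there is a subspace $B$, full for $\tilde K$, such that $k:=\dim\tilde K_B\ge\dim\tilde K-s^{3/4}n$. Put $\beta=\dim B$. The number
$$(p-\beta)(s\beta-\rho)_+-\beta(2\rho-s\beta)$$
is nonpositive if $s\beta\le\rho$. Otherwise it equals $\beta(sp-\rho)-p\rho$, which is at most $snp-\rho(n+p)$. Thus \eqref{defect.thm.pf.eq1} shows that, on $\cG$,
$$p\dim\tilde K\le \beta(2\rho-s\beta+k)+\big(snp-\rho(n+p)\big)_++11s^{7/8}np.$$
The first term on the right is at most $\log\tilde\Sigma$. Inserting this in \eqref{defect.thm.pf.eq2} and applying Lemma \ref{moment.lem}, we obtain \eqref{defect.thm.eq1} with $19$ in place of $20$.

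If $E=\F^s$ and $\rho>sn$, we apply this bound to a balanced subsum of length $\rho'\in(sn-q^s,sn]$. Here $snp-\rho'(n+p)\le 2q^sp\le np$, and the remaining terms do not increase the defect. So \eqref{defect.thm.eq1} holds again.

Finally, we apply the above to $S_E$ for each of the at most $q^{s^2}$ nonzero subspaces $E$, and intersect the resulting events. For $E=\{0\}$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Corollary \ref{short.cor}]
Take $0<\epsilon<1$ and set $\nu=np/(n+p)\ge n/2$. If $p\ge n/\epsilon$, then $R_q(m,n,p)\le mn\le(1+\epsilon)m\nu$.

Suppose that $p<n/\epsilon$. Fix $s$ with $20s^{7/8}+1\le\epsilon^3s/12$, and let $\rho$ be the least multiple of $q^s$ with $\rho\ge s\nu$. By Theorem \ref{defect.thm} and \eqref{entropy.eq}, a balanced sum of length $\rho$ satisfies \eqref{coupling.thm.eq1} for large $n$. Then Corollary \ref{reduction.cor} gives
$$R_q(m,n,p)\le(m+s)(\nu+q^s+\epsilon n)+sn\le(1+3\epsilon)m\nu$$
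for large $m$. The second assertion follows from the first and \eqref{counting.eq}.
\end{proof}

\section{Tensors of arbitrary format}\label{general.section}

In this section, we improve Corollary \ref{short.cor} by using the rank-one matrices found for one slab again for later slabs.

\begin{Tm}\label{main.thm}
For every finite field, as $m\to\infty$ and uniformly in $p\ge n\ge m$,
$$R_q(m,n,p)\le(1+o(1))\,np\,\big(1-e^{-m/(n+p)}\big).$$
\end{Tm}

Put $\alpha=m/(n+p)\le1/2$. The main term above is $(1-e^{-\alpha})(1+\alpha)/\alpha$ times the counting bound. This factor increases on $(0,1/2]$, and its value at $1/2$ is $3(1-e^{-1/2})=1.1804\ldots$. Hence we have

\begin{Cr}\label{main.cor}
If $m$ is large in terms of $q$ and $p\ge n\ge m$, then
$$\frac{mnp}{m+n+p}\le R_q(m,n,p)\le 1.181\,\frac{mnp}{m+n+p}.$$
In particular, for large $n$ every bilinear map $\F^n\times\F^n\to\F^n$ can be computed with at most $0.394\,n^2$ nonscalar multiplications.
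\end{Cr}

For a subspace $U\subset V$ and $X\in V^d$, we write $X\bmod U$ for the image of $X$ in $(V/U)^d$. The proof of Theorem \ref{main.thm} builds an increasing chain of subspaces $U$, modulo which balanced sums reach almost full entropy with fewer and fewer terms.

\subsection{Entropy left in a decomposition}

For $\lambda\in\F^\rho$ and $x=(x_j)$ as in \eqref{balanced.def}, write $\lambda x:=\sum_j\lambda_jx_j\in V$. In this subsection, we show that the combinations $\lambda x$ remain spread out after $S(x)\bmod U$ is revealed, provided that $S$ has slightly more terms than necessary.

\begin{Lm}\label{spread.lem}
Given $0<\epsilon<1$ and $L\ge1$, there is $\gamma\in(0,1)$ such that the following holds for fixed $s$ as $n\to\infty$, uniformly in the remaining data. Assume that $n\le p\le Ln$, and that $\rho^0,\rho$ are multiples of $q^s$ with
$$\rho^0\ge sn/4\quad{\rm and}\quad(1+\epsilon)\rho^0\le\rho\le3sn.$$
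Let $S^0$ and $S=S(x)$ be balanced sums in $V^s$ of lengths $\rho^0$ and $\rho$, and let $\cG$ be the event of Theorem \ref{defect.thm} for $S^0$. Suppose that $W=V/U$ and
$$D(S^0\bmod U;\cG)\le\kappa np.$$
Then there is a subspace $\cC\subset\F^\rho$ of dimension $\rho^0$ such that, with probability $1-o(1)$, a sample $y$ of $x$ satisfies
\begin{equation}\label{spread.lem.eq1}
\Pr\nolimits_x\big(\lambda^ix\equiv\lambda^iy,\ 1\le i\le d\ \big|\ S(x)\equiv S(y)\big)\le q^{(\kappa+3)np}\,|W|^{-d}
\end{equation}
for all $d\le\gamma s$ and all linearly independent $\lambda^1,\ldots,\lambda^d\in\cC$. Here congruences are modulo $U$.
\end{Lm}

\begin{proof}
Divide the indices $1,\ldots,\rho$ into $q^s$ classes according to the value of $a_j$. Each class has size $\ell=\rho/q^s$. Put $\ell^0=\rho^0/q^s$, so that $\ell-\ell^0\ge\epsilon\ell/2$. Choose $\eta\in(0,1)$, depending only on $\epsilon$ and $q$, such that Hamming balls of radius $\eta\rho$ in $\F^\rho$ have at most $q^{\epsilon\rho/4}$ points. Set $\gamma=\epsilon\eta/(40L)$.

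We use the Gilbert--Varshamov argument to find $\cC$. A uniformly random linear map $\F^{\rho^0}\to\F^\rho$ sends some nonzero vector to within distance $\eta\rho$ of a vector constant on classes with probability at most $q^{\rho^0+q^s+\epsilon\rho/4-\rho}<1$. So there is a subspace $\cC$ of dimension $\rho^0$ whose nonzero elements are at distance more than $\eta\rho$ from all vectors constant on classes.

Fix independent $\lambda^1,\ldots,\lambda^d\in\cC$ with $d\le\gamma s$, and put $u_j=(\lambda^1_j,\ldots,\lambda^d_j)\in\F^d$. We claim that there are $pd$ disjoint pairs $\{j,j'\}$, each inside one class, such that the differences $u_j-u_{j'}$ form $p$ bases of $\F^d$, and at most $\ell-\ell^0$ indices of each class are used. We select the pairs one at a time. A class with no room for another pair has at least $\ell-\ell^0-1\ge\epsilon\ell/3$ used indices. Hence the indices that are used or lie in such a class number at most
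$$2pd+6pd/\epsilon\le 8L\gamma sn/\epsilon<\eta\rho.$$
Let $\phi\in\F^d$ be a nonzero vector orthogonal to the differences in the current incomplete basis. Then $(\phi\cdot u_j)_j$ is a nonzero element of $\cC$. It is therefore nonconstant on the available indices of some class, which supplies the next pair. This proves the claim.

Choose a set $J$ that avoids the pairs and contains $\ell^0$ indices of each class. The subsum $S_J$ over $J$ is a copy of $S^0$; let $\cG_J$ be the corresponding copy of $\cG$. We estimate the defect of
$$X=(S(x),\lambda^1x,\ldots,\lambda^dx)\bmod U$$
on $\cG_J$. The characters of $W^{s+d}$ are indexed by $(\Xi,\Theta)\in(U^\perp)^s\times(U^\perp)^d$. The character of $V$ given by a matrix $A$ has mean $q^{-\rk A}$ on $bc^T$. Thus the Fourier coefficient of $X$ on $\cG_J$ is
$$\psi(\Xi,\Theta)\prod_{j\notin J}q^{-\rk(\Xi(a_j)+\Theta(u_j))},$$
where $\psi$ is the contribution of $\cG_J$ and of the terms in $J$. For fixed $\Theta$, the function $\psi(\cdot,\Theta)$ is the Fourier transform of a complex measure dominated by the law of $S_J\bmod U$ on $\cG_J$. So $\sum_\Xi|\psi(\Xi,\Theta)|^2\le q^{\kappa np}$. For a selected pair $\{j,j'\}$, the two ranks in the product add up to at least $\rk\Theta(u_j-u_{j'})$. Denoting the $p$ bases by $\mathcal B_1,\ldots,\mathcal B_p$ and using the arithmetic--geometric mean inequality, we get
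\begin{align*}
q^{D(X;\cG_J)-\kappa np}&\le\sum_\Theta\prod_{i=1}^p\prod_{u\in\mathcal B_i}q^{-2\rk\Theta(u)}
\le\frac1p\sum_{i=1}^p\sum_\Theta\prod_{u\in\mathcal B_i}q^{-2p\rk\Theta(u)}\\
&\le\Big(\sum_{A\in V}q^{-2p\rk A}\Big)^d\le(n+1)^d.
\end{align*}
The last step holds because at most $q^{2pr}$ matrices have rank $r$.

Let $P$ be the law of $X$, and let $P_1\le P$ be its part on $\cG_J$. The points with $P>2P_1$ have $P$-mass at most $2q^{s^2-n^2}$. Among the other points, those with $P_1>q^{(\kappa+1)np}|W|^{-s-d}$ have $P$-mass at most $2(n+1)^dq^{-np}$ by the above estimate. Moreover, the values of $S(x)\bmod U$ having probability less than $q^{-np}|W|^{-s}$ have total probability at most $q^{-np}$. Outside these three sets, \eqref{spread.lem.eq1} holds for the chosen $\lambda^1,\ldots,\lambda^d$. There are only $q^{O(n)}$ such choices, and a union bound finishes the proof.
\end{proof}

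\subsection{Random quotients}

In this subsection, we show that spread combinations lower the defect almost as much as independent uniform vectors would.

\begin{Lm}\label{quotient.lem}
Let $\cC$ and $W$ be vector spaces with $\dim\cC=c$, let $\Delta\ge0$, and let $d\ge1$. Assume that the pairs $(\Phi_h,\cE_h)$, $1\le h\le N$, of a random linear map $\Phi_h:\cC\to W$ and an event $\cE_h$ are independent, and that
\begin{equation}\label{quotient.lem.eq1}
\Pr(\cE_h,\ \Phi_h\lambda^i=w_i,\ 1\le i\le r)\le q^{\Delta}|W|^{-r}
\end{equation}
for all $r\le d$, all linearly independent $\lambda^i\in\cC$ and all $w_i\in W$. Put $W_0=\sum_h\Phi_h(\cC)$ and $\cE=\bigcap_h\cE_h$. If a random vector $X\in W^d$ and an event $\cG$ are independent of these data, then for every $\tau\ge1$,
\begin{align*}
\log\E\,1_{\cE}\,q^{D(X\bmod W_0;\cG)}\le{}&\max_{E\subset\F^d}\big(D(X_E;\cG)-Nc\dim E\big)\\
&+d\Delta/\tau+\tau N(c+d)+d^2,
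\end{align*}
where the defect on the left is computed for fixed $W_0$.
\end{Lm}

\begin{proof}
Let $\Lambda=(\Lambda_h)$ run over $\Hom(\F^d,\cC)^N$. The linear map $\Lambda\mapsto\sum_h\Phi_h\Lambda_h$ has image $W_0^d$, and its fibers have size $q^{dNc}|W_0|^{-d}$. Hence
\begin{equation}\label{quotient.lem.pf.eq1}
\E\,1_{\cE}\,q^{D(X\bmod W_0;\cG)}=|W|^dq^{-dNc}\sum_\Lambda\pi(\Lambda),
\end{equation}
where
$$\pi(\Lambda)=\Pr\Big(X-X'=\sum_h\Phi_h\Lambda_h,\ \cG,\ \cG',\ \cE\Big).$$

Fix $\Lambda$ and start from $E_0=\F^d$. As long as some $\Lambda_h$ has rank more than $\tau$ on $E_{i-1}$, let $h_i$ be the first such index and put $E_i=E_{i-1}\cap\ker\Lambda_{h_i}$. The process stops at a subspace $E=E_k$ with $k\le d/\tau$, and the indices $h_i$ are distinct.

Condition on all $\Phi_h$ other than $\Phi_{h_1},\ldots,\Phi_{h_k}$. The restriction to $E$ of the equation in $\pi(\Lambda)$ does not involve these $k$ maps. By \eqref{shift.eq}, it holds together with $\cG$ and $\cG'$ with probability at most $|W|^{-\dim E}q^{D(X_E;\cG)}$. Next expose $\Phi_{h_k},\ldots,\Phi_{h_1}$ in this order. On a complement of $E_i$ in $E_{i-1}$, the map $\Lambda_{h_i}$ is injective and $\Lambda_{h_1},\ldots,\Lambda_{h_{i-1}}$ vanish. So the equation there prescribes the values of $\Phi_{h_i}$ at $\dim E_{i-1}-\dim E_i$ independent vectors. By \eqref{quotient.lem.eq1},
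$$\pi(\Lambda)\le|W|^{-d}q^{k\Delta+D(X_E;\cG)}.$$

If the process ends at $E$, then every $\Lambda_h$ has rank at most $\tau$ on $E$. This leaves at most $q^{\tau N(c+d)+Nc(d-\dim E)}$ possibilities for $\Lambda$. There are at most $q^{d^2}$ subspaces $E$. Substituting these estimates in \eqref{quotient.lem.pf.eq1} proves the lemma.
\end{proof}

\subsection{Iterative decomposition}

In this subsection, we apply the two lemmas to successive groups of slabs. The slabs become thinner from one group to the next, so that the entropy left in one group suffices for all later groups.

\begin{proof}[Proof of Theorem \ref{main.thm}]
Recall that $\alpha=m/(n+p)\le 1/2$. Since $\alpha\le(1+\alpha)(1-e^{-\alpha})$, Corollary \ref{short.cor} proves the theorem for $p>Lm$ up to a factor $1+1/L$. It therefore suffices to fix $L\ge1$ and $0<\epsilon<1$, and to show that
\begin{equation}\label{main.thm.pf.eq1}
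\rk T\le(1-e^{-\alpha}+5\epsilon)\,np
\end{equation}
for all $T\in V^m$, whenever $p\le Lm$ and $m$ is large.

\smallskip

{\em Parameters.} Fix an integer $G\ge 1$ such that $(1-t/G)^G\ge e^{-t}-\epsilon$ on $[0,1/2]$, and put
$$v_g=(1-\alpha/G)^g\in[1/2,1],\quad 0\le g\le G.$$
Take $\gamma$ from Lemma \ref{spread.lem} and an integer $Q\ge1/\gamma$. For a multiple $s$ of $Q^G$, define $s_g=s/Q^g$ and
$$\kappa_0=20s^{7/8},\qquad\kappa_{g+1}=\kappa_g+2\sqrt{s(\kappa_g+3)}+1.$$
For each $g\le G$ we have $\kappa_g=o(s)$ as $s\to\infty$. So we can fix $s$ with
\begin{equation}\label{main.thm.pf.eq2}
(\kappa_g+1)L\le\epsilon^2s_g/12,\quad 0\le g<G.
\end{equation}
From now on, only $m$, $n$ and $p$ tend to infinity.

For $0\le g<G$, let $\rho_g^0$ and $\rho_g$ be the least multiples of $q^{s_g}$ with
$$\rho_g^0\ge v_gs_g\frac{np}{n+p}\quad{\rm and}\quad\rho_g\ge(1+\epsilon)\rho_g^0,$$
and let $N_g=\lceil m/(Gs_g)\rceil$. Then
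\begin{equation}\label{main.thm.pf.eq3}
0\le N_g\rho_g^0-(v_g-v_{g+1})np=O(n).
\end{equation}
Let $S^g$ be a balanced sum of length $\rho_g^0$ in $V^{s_g}$, with the event $\cG_g$ from Theorem \ref{defect.thm}. Only the laws of these auxiliary sums will be used. After appending zero slices, we cut $T$ into $G$ groups, where group $g$ consists of $N_g$ slabs in $V^{s_g}$.

\smallskip

{\em Induction hypothesis.} We construct sets $\mathcal R_g$ of matrices of rank at most one, and subspaces $U_g\subset\operatorname{span}\mathcal R_g$, with two properties. First, $\operatorname{span}\mathcal R_g$ contains all slices in the groups $0,\ldots,g-1$. Second,
\begin{equation}\label{main.thm.pf.eq4}
D(S^j_E\bmod U_g;\cG_j)\le\big(v_gnp\dim E-\rho_j^0(n+p)\big)_++\kappa_gnp
\end{equation}
for $g\le j<G$ and all subspaces $E\subset\F^{s_j}$. By Theorem \ref{defect.thm}, we may start with $\mathcal R_0=\emptyset$ and $U_0=\{0\}$.

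\smallskip

{\em Decomposition of group $g$.} Taking $j=g$ and $E=\F^{s_g}$ in \eqref{main.thm.pf.eq4} gives
\begin{equation}\label{main.thm.pf.eq5}
D(S^g\bmod U_g;\cG_g)\le\kappa_gnp.
\end{equation}
Let $S(x)$ be a balanced sum of length $\rho_g$ in $V^{s_g}$, and let $Z$ be the sum of $S(x)$ and an independent uniform element of $U_g^{s_g}$. On any event determined by the terms of $S(x)$, the defect of $Z$ equals that of $S(x)\bmod U_g$. Also, $S(x)$ is a copy of $S^g$ plus independent terms. Thus \eqref{entropy.eq} and \eqref{main.thm.pf.eq5} give
$$s_gnp-H(Z)\le(\kappa_g+1)np$$
for large $n$. By \eqref{main.thm.pf.eq2}, Theorem \ref{coupling.thm} applies to $Z$.

Let $T^{(h)}$, $1\le h\le N_g$, be the slabs of group $g$. Draw one uniform slab $Y\in V^{s_g}$. Each $T^{(h)}+Y$ is uniform, so the coupling lets us draw slabs $Z_h$, each with the law of $Z$, such that $\E\rk(T^{(h)}+Y-Z_h)\le\epsilon s_gn$. With probability at least $1/2$,
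\begin{equation}\label{main.thm.pf.eq6}
\sum_h\rk(T^{(h)}+Y-Z_h)\le2\epsilon s_gnN_g.
\end{equation}
Given $Y$ and all $Z_h$, draw $x^{(1)},\ldots,x^{(N_g)}$ independently, where $x^{(h)}$ has the law of $x$ conditioned on $S(x)\equiv Z_h\bmod U_g$. Then each $x^{(h)}$ has the same unconditional law as $x$.

Let $\mathcal R_{g+1}$ consist of $\mathcal R_g$, the matrices in all tuples $x^{(h)}$, and the matrices in optimal decompositions of $Y$ and of all slabs $T^{(h)}+Y-Z_h$. Its span contains the slices of every $Z_h$, and hence those of every $T^{(h)}$. If \eqref{main.thm.pf.eq6} holds, then \eqref{main.thm.pf.eq3} gives
\begin{equation}\label{main.thm.pf.eq7}
|\mathcal R_{g+1}|-|\mathcal R_g|\le(1+\epsilon)(v_g-v_{g+1})np+2\epsilon mn/G+O(n).
\end{equation}

\smallskip

{\em The next subspace.} By \eqref{main.thm.pf.eq5}, Lemma \ref{spread.lem} provides a subspace $\cC\subset\F^{\rho_g}$ of dimension $\rho_g^0$. Define
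$$U_{g+1}=U_g+\sum_h\{\lambda x^{(h)}:\ \lambda\in\cC\}\subset\operatorname{span}\mathcal R_{g+1}.$$
Let $\cE_h$ be the event that $y=x^{(h)}$ satisfies all inequalities \eqref{spread.lem.eq1}. The proof of Lemma \ref{spread.lem} bounds $\Pr(\cE_h^c)$ by $q^{O(n)-n^2}$. As $N_g=O(n)$, the event $\cE=\bigcap_h\cE_h$ has probability $1-o(1)$.

Fix $j$ with $g<j<G$ and a subspace $E\subset\F^{s_j}$ of dimension $d\ge1$. Then $d\le\gamma s_g$. Conditionally on $Y$ and all $Z_h$, the maps $\Phi_h\lambda=\lambda x^{(h)}\bmod U_g$ and the events $\cE_h$ satisfy the hypotheses of Lemma \ref{quotient.lem} with $\Delta=(\kappa_g+3)np$. We apply that lemma to $X=S^j_E\bmod U_g$ and $\cG_j$, with $\tau=\sqrt{s(\kappa_g+3)}$. By \eqref{main.thm.pf.eq3} and \eqref{main.thm.pf.eq4}, the maximum in the lemma is at most
\begin{align*}
&\max_{0\le r\le d}\Big(\big(v_gnpr-\rho_j^0(n+p)\big)_+-(v_g-v_{g+1})npr\Big)+\kappa_gnp\\
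&\qquad\le\big(v_{g+1}npd-\rho_j^0(n+p)\big)_++\kappa_gnp.
\end{align*}
Since $N_g\rho_g^0\le np/2+O(n)$, the remaining terms satisfy
$$d\Delta/\tau+\tau N_g(\rho_g^0+d)+d^2\le2\tau np$$
for large $n$. These bounds do not depend on the conditioning. As $\kappa_{g+1}=\kappa_g+2\tau+1$, Markov's inequality shows that the probability that $\cE$ holds and \eqref{main.thm.pf.eq4} fails for $g+1$, $j$ and $E$ is at most $q^{-np}$.

There are boundedly many pairs $(j,E)$. Hence with probability at least $1/2-o(1)$, both \eqref{main.thm.pf.eq6} and all inequalities \eqref{main.thm.pf.eq4} for $g+1$ hold. Fixing such an outcome completes the induction step.

\smallskip

{\em Conclusion.} The span of $\mathcal R_G$ contains all slices of $T$. Summing \eqref{main.thm.pf.eq7} over $g$, we find
$$\rk T\le(1+\epsilon)(1-v_G)np+2\epsilon mn+O(n).$$
Since $v_G\ge e^{-\alpha}-\epsilon$ and $m\le p$, this proves \eqref{main.thm.pf.eq1}.
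\end{proof}

We close with two remarks on the scope of the results.

\begin{re}{\rm
Some growth of $m$ is needed in Theorem \ref{main.thm}: for $m=1$ the maximal rank is $n$, while the main term is about $n/2$ when $p=n$. The terms $o(1)$ in our estimates depend on $q$ and decay slowly. The proofs show that short decompositions exist, but they give no efficient algorithm for finding them.
}\end{re}

\begin{re}{\rm
In the proof of Theorem \ref{main.thm}, a matrix chosen for group $g$ is never used in the earlier groups. Its coefficients in those slices are zero, so up to $m$ of the $m+n+p$ parameters of a rank-one tensor are lost. This is the source of the difference between \eqref{counting.eq} and \eqref{main.eq}. It remains open whether $R_q(n,n,n)=(1/3+o(1))n^2$.
}\end{re}

\end{document}
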